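# Straightening right fibrations over an arbitrary simplicial object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito proved that the Grothendieck construction is a Quillen equivalence between strict presheaves and right fibrations, for values in spaces or in complete Segal spaces. We remove the restrictions on the base and enlarge the class of coefficients. The Grothendieck construction is a Quillen equivalence for every internal category in every Cisinski model category, with no fibrancy hypothesis. In any localization of simplicial presheaves, there is an explicit straightening Quillen equivalence over every simplicial object. For $(\infty,n)$-categories, this removes the assumption of Moser, Rasekh and Rovelli that the object of objects is discrete.

## 1. Introduction

### 1.1. Setting

Let $V$ be a model category and $sV$ its category of simplicial objects. For $B\in sV$, let $\lambda\colon B_n\to B_0$ be the last-vertex map. A map $X\to B$ is a **right fibration** if each $X_n\to B_n$ is a fibration and each map
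$$X_n\longrightarrow \lambda^*X_0=B_n\times_{B_0}X_0$$
is a weak equivalence. If $V$ is right proper or $B$ is levelwise fibrant, these pullbacks are homotopy pullbacks. For a Segal object $B$, this is then the notion of [B, Proposition 1.7], with the order of the vertices reversed.

Call $V$ **admissible** if it is left proper and combinatorial, and has generating cofibrations with cofibrant domains. Right fibrations are then modelled by two model structures $R(B)_{\rm proj}$ and $R(B)_{\rm inj}$ on $sV/B$, recalled in §2. They have the same weak equivalences, which we call **right equivalences**.

Let $C$ be an internal category in $V$, with source and target $s,t\colon C_1\to C_0$. A **presheaf** on $C$ is an algebra for the monad $T=s_!t^*$ on $V/C_0$. Thus it is an object $M\to C_0$ with a strict action $C_1\times_{C_0}M\to M$. Write
$$F\colon V/C_0\rightleftarrows \mathrm{PSh}(C):U$$
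for the free–forgetful adjunction. The **Grothendieck construction** $G\colon\mathrm{PSh}(C)\to sV/NC$ takes the nerve of the category of elements:
$$(GM)_n=(NC)_n\times_{C_0}M.$$

### 1.2. Previous results

* Boavida de Brito [B] proves that $G$ is a Quillen equivalence in two cases. In Theorem A, $V$ is simplicial sets, and $C$ is either enriched or internal with $t$ a fibration. The internal case uses Horel's model structure [Ho]. In Theorem B, $V$ is complete Segal spaces and $C$ is a simplicial category. Right fibrations in more general $V$ are defined there but not strictified.
* Rasekh [R2] treats localizations $V$ of simplicial presheaves and $V$-enriched $C$. For values in spaces, he also proves invariance under complete Segal space equivalences of the base [R1]. In that case any base can therefore be reached by a zigzag.
* Nuiten [N] and Martini [M] prove $\infty$-categorical straightening theorems over $(\infty,n)$-categories and over categories internal to an $\infty$-topos, respectively.
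* Moser, Rasekh and Rovelli [MRR] extend Lurie's straightening [L, §2.2]. For $V$ the model category of complete Segal $\Theta_{n-1}$-spaces, they give a Quillen equivalence over every $B$ with $B_0$ *discrete*. They call this "the best result we expect to hold", because an enriched category cannot retain the structure of a general $B_0$.

We get past this obstruction by straightening to presheaves on an internal category. This requires a new model structure on such presheaves, because the usual projective one need not exist (Example 5.1).

### 1.3. New results

Call $C$ **flat** if $t^*\colon V/C_0\to V/C_1$ preserves colimits and cofibrations. This condition does not involve weak equivalences.

If $V$ is combinatorial and locally cartesian closed, and its cofibrations are the monomorphisms, then $V$ is admissible and *every* internal category is flat. This covers the models for spaces, quasi-categories, complete Segal spaces, $\Theta_n$-spaces and complicial sets, and all other Cisinski model categories.

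**Theorem 1.** *Let $V$ be admissible and let $C$ be a flat internal category in $V$.*

(a) *There is a unique model structure on $\mathrm{PSh}(C)$ whose trivial fibrations are the underlying ones and whose fibrant objects are the $M$ with $M\to C_0$ a fibration. It is left proper and combinatorial. A map between fibrant objects is a weak equivalence if and only if its underlying map is.*

(b) *The functor $G$ is a right Quillen equivalence to $R(NC)_{\rm proj}$ and a left Quillen equivalence to $R(NC)_{\rm inj}$.*

(c) *The usual projective structure on $\mathrm{PSh}(C)$, with weak equivalences and fibrations created by $U$, exists if and only if $t^*$ preserves trivial cofibrations. When it exists, it is the structure in (a).*

The condition in (c) holds in both cases of [B]. For internal categories it follows from right properness, and for enriched ones from the fact that products preserve weak equivalences. So Theorem 1 contains Theorems A and B, and (c) gives the exact hypothesis under which their original formulation holds.

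**Theorem 2.** *Let $V$ be a left Bousfield localization, at a set of maps, of the injective model structure on simplicial presheaves on a small category. For every $B\in sV$ there is an explicit internal category $\mathfrak CB$, functorial in $B$ and with object of objects $B_0$, and a Quillen equivalence*
$$\mathrm{St}_B\colon R(B)_{\rm inj}\rightleftarrows \mathrm{PSh}(\mathfrak CB):\mathrm{Un}_B .$$
*It satisfies $(\mathrm{Un}_BM)_0\cong UM$, and $\mathrm{St}_Bf_!\cong(\mathfrak Cf)_!\mathrm{St}_{B'}$ for every $f\colon B'\to B$. If $V$ is a cartesian model category, the equivalence is $V$-enriched.*

No Segal, completeness, fibrancy or discreteness condition is placed on $B$. Every presentable $\infty$-category is presented by such a $V$ ([D], [L, A.3.7.6]). When $V$ is $\Theta_{n-1}$-spaces and $B_0$ is discrete, $\mathfrak CB$ is the enriched category used in [MRR].

The general case cannot be obtained by replacing $B$ with its associated Segal object in $V$. Example 5.2 shows that this replacement changes the homotopy theory of right fibrations.

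If we allow the object of objects to change, arbitrary bases can be handled in further models, including quasi-categories.

**Corollary 3.** *Let $V$ be a cofibrantly generated model structure on a presheaf category, with the monomorphisms as cofibrations. For every $B\in sV$ there are an internal category $C$ and a levelwise trivial fibration $q\colon NC\to B$ such that $q_!G\colon \mathrm{PSh}(C)\to R(B)_{\rm inj}$ is a left Quillen equivalence.*

**Sources of ideas.** The reduction of the unit map to a Yoneda lemma follows [B]. Quillen equivalences in both directions appear in [HM] and [R2]. Transfer along a nerve, and the replacement of simplicial objects by nerves, come from [Ho] and [CH]. Our formula for $\mathfrak C$ is that of [MRR], read internally. The resolution in §4 uses simplices glued at vertices, as in Bergner's treatment of Segal precategories [Be].

## 2. Right fibrations

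Throughout this section $V$ is admissible. Besides basic model category theory [Hi], we use the following facts.

1. A left proper combinatorial model category can be localized at any set of maps. The localization is left proper and combinatorial, and is simplicial if the original is. Weak equivalences and fibrations between its fibrant objects are the original ones ([Ba, §4], [Hi, Chapters 3–4]).
2. If a combinatorial model category has generating cofibrations with cofibrant domains, it also has generating trivial cofibrations with cofibrant domains [Ba, Corollary 2.7].
3. In an admissible model category, derived mapping spaces out of the domains and codomains of the generating cofibrations detect weak equivalences [Hv, Proposition 3.2].
4. A model structure is determined by its cofibrations and its fibrant objects [J, E.1.10].

We also use the standard criterion that a Quillen adjunction is an equivalence if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence at all cofibrant-fibrant objects.

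For $K\in V$ and a simplicial set $S$, define $K\cdot S\in sV$ by $(K\cdot S)_n=\coprod_{S_n}K$. Maps $K\cdot\Delta^n\to B$ correspond to maps $K\to B_n$. The generating projective cofibrations of $sV/B$ are the maps $i\cdot\Delta^n$ over $B$, for $i$ a generating cofibration of $V$.

Define $R(B)_{\rm proj}$ and $R(B)_{\rm inj}$ by localizing the projective and injective levelwise structures on $sV/B$ at the maps
$$K\cdot\Delta^{\{n\}}\longrightarrow K\cdot\Delta^n\quad\text{over }B.\tag{1}$$
Here $K$ ranges over the domains and codomains of the generating cofibrations of $V$. The two levelwise structures have the same derived mapping spaces, so the two localizations have the same weak equivalences.

**Lemma 2.1.** *The fibrant objects of $R(B)_{\rm proj}$ are the right fibrations. Those of $R(B)_{\rm inj}$ are the right fibrations that are injective fibrations. The map (1) is a right equivalence for every cofibrant $K$.*

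*Proof.* Let $X\to B$ be a levelwise fibration and let $K\to B_n$ have cofibrant domain. By adjunction, taking derived maps from (1) into $X$ gives
$$\mathbb R\mathrm{Map}_{V/B_n}(K,X_n)\to\mathbb R\mathrm{Map}_{V/B_n}(K,\lambda^*X_0).$$
By fact 3 for $V/B_n$, the object $X$ is local exactly when every $X_n\to\lambda^*X_0$ is a weak equivalence. In that case the displayed map is a weak equivalence for all cofibrant $K$. ∎

For $f\colon B'\to B$, the functor $f_!$ preserves the maps (1), so it is left Quillen for both structures.

Call a map $X\to Y$ of levelwise cofibrant objects **final** if it is a right equivalence over $Y$. By Ken Brown's lemma, it is then a right equivalence over $B$ for every map $Y\to B$.

**Lemma 2.2 (cell induction).** *Let $\Phi,\Psi$ be functors from $sV/B$ to a model category that preserve colimits and send projective cofibrations to cofibrations. Suppose a natural map $\Phi\to\Psi$ is a weak equivalence at every $K\cdot\Delta^n\to B$ with $K$ cofibrant. Then it is a weak equivalence at every projectively cofibrant object.*

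*Proof.* Induct over a cell complex. All objects that occur in the target are cofibrant. At successor stages, apply the gluing lemma. At limit stages, use the homotopy invariance of colimits of continuous chains of cofibrations between cofibrant objects. Finally, pass to retracts. ∎

For $Y\in sV$, put $(Y\times\Delta^1)_n=\coprod_{\Delta^1_n}Y_n$.

**Lemma 2.3.** *If $Y$ is levelwise cofibrant, then $Y\times\{1\}\to Y\times\Delta^1$ is final.*

*Proof.* First take $Y=K\cdot\Delta^n$ with $K$ cofibrant. The prism $\Delta^n\times\Delta^1$ is the union of the simplices
$$\sigma_i=\big((0,0),\dots,(i,0),(i,1),\dots,(n,1)\big),\qquad 0\le i\le n.$$
For $i>0$, the simplex $\sigma_i$ meets $\sigma_0\cup\dots\cup\sigma_{i-1}$ in the face omitting $(i,0)$. All these simplices and faces have last vertex $v=(n,1)$.

By Lemma 2.1 and the gluing lemma, $K\cdot\{v\}\to K\cdot(\Delta^n\times\Delta^1)$ is final. Since $v$ is also the last vertex of $\Delta^n\times\{1\}$, this case follows by two-out-of-three.

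For general $Y$, apply Lemma 2.2 to the natural map $X\times\{1\}\to X\times\Delta^1$ between functors $sV/Y\to R(Y\times\Delta^1)_{\rm inj}$. Take $X\to Y$ to be a projective cofibrant replacement. Then $X\times\Delta^1\to Y\times\Delta^1$ is a levelwise weak equivalence, and two-out-of-three finishes the proof. ∎

**Lemma 2.4 (base change).** *Let $f\colon B'\to B$ be a levelwise trivial fibration, or let $V$ be right proper and $f$ a levelwise weak equivalence. Then $f_!\dashv f^*$ is a Quillen equivalence for both right fibration structures.*

*Proof.* It suffices to treat the projective structures. Under either hypothesis, the pullback of $f_n$ along any fibration is a weak equivalence. Hence, for a levelwise fibration $Y\to B$, the map $f^*Y\to Y$ is a levelwise weak equivalence, and $Y$ is a right fibration if and only if $f^*Y$ is. In particular, $f^*$ reflects weak equivalences between fibrant objects.

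Let $X\to B'$ be a cofibrant right fibration. Factor $X\to B$ as a levelwise weak equivalence $X\to Y$ followed by a levelwise fibration. Then $X\to f^*Y$ is a levelwise weak equivalence between levelwise fibrations over $B'$. So $f^*Y$ is a right fibration, and therefore so is $Y$. Thus $X\to f^*Y$ is the derived unit, and it is a weak equivalence. ∎

## 3. Proof of Theorem 1

We first prove a criterion that will be used for both theorems.

Let $C$ be flat, and let $p\colon B\to NC$ be the identity in degree $0$. Assume that each $\lambda^*\colon V/B_0\to V/B_n$ preserves colimits and cofibrations. Put $G_p=p^*G$, so that $(G_pM)_n=\lambda^*UM$.

Since $T$ preserves colimits, $\mathrm{PSh}(C)$ is locally presentable and $U$ creates limits and colimits. So $G_p$ preserves limits and colimits. It therefore has a right adjoint and a left adjoint $L_p$. By adjunction,
$$L_p(K\cdot\Delta^n)=F\big(K\to B_n\xrightarrow{\lambda}B_0\big).\tag{2}$$
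In particular, $L_p$ sends the maps (1) to isomorphisms.

**Proposition 3.1.** *Suppose the unit $K\cdot\Delta^0\to G_pFK$ is a right equivalence for every cofibrant $K\in V/B_0$. Then the model structure of Theorem 1(a) exists. Moreover, $G_p$ creates its weak equivalences, is a right Quillen equivalence to $R(B)_{\rm proj}$ that creates fibrations, and is a left Quillen equivalence to $R(B)_{\rm inj}$.*

*Proof.* The functor $Q=G_pL_p$ preserves colimits. By (2), each level of $Q(i\cdot\Delta^n)$ has the form $\lambda^*T(i)$, which is a cofibration when $i$ is. So $Q$ sends projective cofibrations to levelwise cofibrations.

The map (1) is a right equivalence and $Q$ inverts it. By the hypothesis, the unit $X\to QX$ is therefore a right equivalence for $X=K\cdot\Delta^n$ with $K$ cofibrant. Lemma 2.2, with target $R(B)_{\rm inj}$, gives:
$$X\to QX\ \text{ is a right equivalence for every projectively cofibrant }X.\tag{3}$$

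By fact 2, choose generating trivial cofibrations $J$ of $R(B)_{\rm proj}$ with cofibrant domains. For $j\in J$, the map $Qj$ is a levelwise cofibration, and it is a right equivalence by (3). Since $G_p$ preserves colimits, it sends every relative $L_p(J)$-cell complex to a trivial cofibration of $R(B)_{\rm inj}$.

This is the acyclicity condition in Kan's transfer theorem [Hi, 11.3.2]. We obtain a combinatorial model structure on $\mathrm{PSh}(C)$ whose weak equivalences and fibrations are created by $G_p$ from $R(B)_{\rm proj}$. By (3), $L_p\dashv G_p$ is a Quillen equivalence.

The functor $G_p$ sends generating cofibrations to levelwise cofibrations and preserves all weak equivalences. So it is left Quillen into $R(B)_{\rm inj}$. We have just shown that it induces an equivalence of homotopy categories, so it is a left Quillen equivalence. Since it also reflects weak equivalences, $\mathrm{PSh}(C)$ inherits left properness.

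The remaining assertions follow from $(G_pM)_n=\lambda^*UM$:

* $G_pf$ is a levelwise trivial fibration if and only if $Uf$ is a trivial fibration.
* $G_pM$ is a right fibration if and only if $M\to C_0$ is a fibration.
* For a map $f$ between fibrant objects, $G_pf$ is a right equivalence if and only if it is a levelwise weak equivalence. By Ken Brown's lemma for $\lambda^*$, this holds if and only if $Uf$ is a weak equivalence.

Uniqueness is fact 4. In particular, the model structure does not depend on $p$. ∎

**Lemma 3.2 (Yoneda lemma).** *For flat $C$ and cofibrant $\kappa\colon K\to C_0$, the unit $\iota\colon K\cdot\Delta^0\to GFK$ is final.*

*Proof.* We use the standard deformation retraction argument. Put $Y=GFK$. As an object of $V$ we have $Y_n=T^{n+1}K$, so $Y$ is levelwise cofibrant.

A generalized element of $Y_n$ is a pair $(c_0\to\dots\to c_n\to\kappa(k),\ k)$. The map $\iota$ picks out the strings of identities. Forgetting the string gives a retraction $r\colon Y\to K\cdot\Delta^0$.

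Define $h\colon Y\times\Delta^1\to Y$ as follows. On the summand indexed by $\alpha\colon[n]\to[1]$ with $\alpha^{-1}(0)=\{0,\dots,i-1\}$, it sends the pair above to
$$\big(c_0\to\dots\to c_{i-1}\to\kappa(k)=\dots=\kappa(k),\ k\big).$$
This is the simplicial homotopy induced by the natural transformation from $c\to\kappa(k)$ to $\mathrm{id}_{\kappa(k)}$. It runs from $\mathrm{id}_Y$ to $\iota r$ and is constant on $K$.

Regard $Y\times\Delta^1$ as an object over $Y$ via $h$, and put
$$Z=(Y\times\{1\})\sqcup_{K\cdot\{1\}}K\cdot\Delta^1 .$$
The map $Y\times\{1\}\to Z$ is a pushout of a trivial cofibration of $R(Y)_{\rm inj}$. By Lemma 2.3 and two-out-of-three, $Z\to Y\times\Delta^1$ is a right equivalence over $Y$.

The map $\iota$ is a retract of this map over $Y$. The sections are the inclusions at $0$. The retractions are $h$ and the map $Z\to K\cdot\Delta^0$ given by $r$ and the projection. ∎

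*Proof of Theorem 1.* Take $B=NC$ and $p=\mathrm{id}$. The composite of $\lambda^*\colon V/C_0\to V/(NC)_n$ with the forgetful functor to $V$ is $T^n$. So $\lambda^*$ preserves colimits and cofibrations. Lemma 3.2 and Proposition 3.1 give (a) and (b).

For (c), suppose $t^*$ preserves trivial cofibrations. Then $UF=T$ does too, and $U$ preserves colimits, so Kan's theorem transfers the model structure of $V/C_0$ along $U$. The result has the trivial fibrations and fibrant objects described in (a), so the two structures coincide.

Conversely, if the usual projective structure exists, then $F$ is left Quillen for it. For a trivial cofibration $j$, the map $Tj=UFj$ is then a weak equivalence. It is a cofibration by flatness. ∎

We record two consequences.

* The functor $F$ is left Quillen for the structure in (a), since $UM=(GM)_0$.
* An internal functor $\varphi\colon C'\to C$ between flat categories gives a restriction functor $\varphi^*$ with left adjoint $\varphi_!$, and $G\varphi^*\cong(N\varphi)^*G$. Hence $\varphi^*$ is right Quillen.

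Theorem 1(b), Lemma 2.4 and two-out-of-three now give the following.

**Corollary 3.3.** *If $V$ is right proper and $N\varphi$ is a levelwise weak equivalence, then $\varphi_!\dashv\varphi^*$ is a Quillen equivalence.* ∎

*Proof of Corollary 3.* Use the small object argument to choose a projective cell complex $B'$ with a levelwise trivial fibration $q\colon B'\to B$.

Evaluate at an object $a$ of the category indexing the presheaves. Attaching a cell $K\cdot\Delta^n\to K'\cdot\Delta^n$ adds one disjoint copy of $\Delta^n$ for each element of $K'(a)\setminus K(a)$. So $B'(a)$ is a disjoint union of simplices, and hence the nerve of a category. Thus $B'\cong NC$ for an internal category $C$. Now apply Theorem 1(b) and Lemma 2.4. ∎

## 4. Proof of Theorem 2

### 4.1. The construction

Let $V_0$ be the injective model structure on simplicial presheaves on a small category $D$, and let $V$ be a localization of it. Both are simplicial model categories, and $V_0$ is right proper. Simplicial sets are regarded as constant objects of $V$.

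The underlying category consists of the set-valued presheaves on $A=D\times\Delta$. Write $K^a$ for the value of $K\in V$ at $a\in A$. For $X\in sV$, write $X^a$ for the simplicial set $[n]\mapsto X_n^a$. For $a=(d,[k])$, put $k(a)=k$.

For a functor $Y\colon A^{op}\to\mathrm{sSet}$, define $|Y|\in V$ by $|Y|^a=(Y^a)_{k(a)}$. The diagonal lemma for bisimplicial sets gives:

> **(R)** If $Y^a\to Z^a$ is a weak homotopy equivalence for all $a$, then $|Y|\to|Z|$ is a weak equivalence in $V_0$.

Let $\mathfrak c$ be the left adjoint of the homotopy coherent nerve, and let $\tau=\pi_0\mathfrak c$ be the fundamental category functor. For a map of simplicial sets $Y\to S$, Lurie's straightening is the simplicial presheaf on $\mathfrak cS$ given by
$$\mathrm{st}_S(Y)=\mathfrak c(S\sqcup_Y Y^{\triangleright})(-,\infty),$$
where $\infty$ is the cone point. It preserves colimits in $Y$. For $g\colon S'\to S$, the canonical map $(\mathfrak cg)_!\mathrm{st}_{S'}\to\mathrm{st}_Sg_!$ is an isomorphism [L, §2.2.1]. We will not use Lurie's straightening theorem.

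An internal category in $V$ is a functor $A^{op}\to\mathrm{Cat}$. A presheaf on it is a family of ordinary presheaves, functorial in $a$. Colimits and the functors $F$, $\varphi_!$ and $L_p$ are computed separately at each $a$. Define
$$(\mathfrak CB)^a=\mathfrak c(B^a)_{k(a)},\qquad (\mathrm{St}_BX)^a=\mathrm{st}_{B^a}(X^a)_{k(a)} .$$
The subscript means that we take the category, or the presheaf, of $k(a)$-simplices.

The object of objects of $\mathfrak CB$ is $B_0$. The functor $\mathrm{St}_B$ preserves colimits, so it has a right adjoint $\mathrm{Un}_B$. Checking at each $a$ gives
$$\mathrm{St}_B(K\cdot\Delta^0)\cong FK,\qquad \mathrm{St}_Bf_!\cong(\mathfrak Cf)_!\mathrm{St}_{B'}.\tag{4}$$
By adjunction, the first isomorphism gives $(\mathrm{Un}_BM)_0\cong UM$.

**Proposition 4.1.** *The functor $\mathrm{St}_B\colon R(B)_{\rm inj}\to\mathrm{PSh}(\mathfrak CB)$ is left Quillen.*

*Proof.* Write $I^n=(\Delta^1)^n=\mathfrak c(\Delta^{n+1})(0,n+1)$. We have
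$$\Delta^n\cup(\partial\Delta^n)^{\triangleright}=\partial\Delta^{n+1},\qquad \Delta^n\cup(\Lambda^n_n)^{\triangleright}=\Lambda^{n+1}_n\quad(n\ge1).$$
The simplicial categories $\mathfrak c(\partial\Delta^{n+1})$ and $\mathfrak c(\Lambda^{n+1}_n)$ differ from $\mathfrak c(\Delta^{n+1})$ only in the mapping space from $0$ to $n+1$. That space is, respectively, the boundary $\partial I^n$ and an open box $\sqcap^n\subset I^n$ [L, proofs of 2.2.5.1 and 1.1.5.10]. The inclusion of the open box is a weak homotopy equivalence.

Consequently, for a simplex $\sigma\colon\Delta^n\to S$ with first vertex $x$, there is a pushout square, natural in $(S,\sigma)$:
$$\begin{array}{ccc}\mathfrak cS(-,x)\times\partial I^n&\longrightarrow&\mathrm{st}_S(\partial\Delta^n)\\ \downarrow&&\downarrow\\ \mathfrak cS(-,x)\times I^n&\longrightarrow&\mathrm{st}_S(\Delta^n).\end{array}$$
For $\sigma=\mathrm{id}$ this is the preceding description, and the general case follows by applying $(\mathfrak c\sigma)_!$. There is a similar square with $\sqcap^n$ and $\Lambda^n_n$ in the top row.

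Let $i\colon K\to K'$ be a monomorphism over $B_n$, and write $\square$ for pushout-products. Evaluating at each $a$ shows that
$$\mathrm{St}_B\big(i\,\square\,(\partial\Delta^n\to\Delta^n)\big)\ \text{ is a pushout of }\ F\big(i\,\square\,(\partial I^n\to I^n)\big).$$
On the right, objects lie over $B_0$ through the first vertex. Since $V$ is simplicial and $F$ is left Quillen, this map is a cofibration, and it is trivial if $i$ is.

By the Eilenberg–Zilber lemma, the Reedy cofibrations of $sV$ are the monomorphisms. So the Reedy and injective structures agree, and the maps $i\,\square\,(\partial\Delta^n\to\Delta^n)$ generate their cofibrations and, for trivial $i$, their trivial cofibrations. Thus $\mathrm{St}_B$ is left Quillen for the levelwise structure.

In the same way, $\mathrm{St}_B(K\cdot\Lambda^m_m\to K\cdot\Delta^m)$ is a pushout of the trivial cofibration $F(K\times\sqcap^m\to K\times I^m)$. The inclusion $\Delta^{\{n\}}\to\Delta^n$ is a composite of pushouts of maps $\Lambda^m_m\to\Delta^m$: attach the faces containing $n$ in order of dimension. So $\mathrm{St}_B$ sends the maps (1) to weak equivalences, and it descends to the localization. ∎

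### 4.2. A resolution that fixes the vertices

Let $\mathcal H$ be the category whose objects consist of a set $O$ and maps of sets $E_n\to O^{n+1}$ for $n\geq1$. The forgetful functor
$$u\colon\mathrm{sSet}\to\mathcal H,\qquad S\mapsto(S_0,\ S_n\to S_0^{n+1}),$$
has a left adjoint. Let $\bot$ be the resulting comonad on simplicial sets. Explicitly, $\bot S$ is obtained from the set $S_0$ by attaching one copy of $\Delta^n$, along its vertices only, for each $\sigma\in S_n$ with $n\geq1$.

Let $\mathfrak c'S$ and $\tau'S$ be the simplicial categories with object set $S_0$ given by
$$(\mathfrak c'S)_k=\mathfrak c(\bot^{k+1}S)_k,\qquad(\tau'S)_k=\tau(\bot^{k+1}S).$$

We use two results of Dugger and Spivak [DS, Theorems 1.2 and 1.4 in the arXiv version]. First, $\mathfrak cS(x,y)$ is naturally weakly equivalent to the nerve of the category of necklaces $H=\Delta^{n_1}\vee\dots\vee\Delta^{n_r}\to S$ from $x$ to $y$. Second, $\mathfrak c$ sends Joyal equivalences to Dwyer–Kan equivalences; this is also in [L].

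**Lemma 4.2.** *For every simplicial set $S$, the maps*
$$(\bot^{\bullet+1}S)_n\to S_n,\qquad \mathfrak c'S(x,y)\to\mathfrak cS(x,y),\qquad \mathfrak c'S(x,y)\to\tau'S(x,y)$$
*are weak homotopy equivalences.*

*Proof.* The augmented simplicial object $\bot^{\bullet+1}S\to S$ acquires extra degeneracies after applying $u$. These, like all its structure maps, are the identity on $S_0$. This proves the first assertion.

For a necklace $H$, let $\mathrm{Hom}_{x,y}(H,S)$ be the set of maps $H\to S$ with endpoints $x,y$. It is the fibre of $S_{n_1}\times_{S_0}\dots\times_{S_0}S_{n_r}$ over $(x,y)$, so it depends functorially on $uS$. Hence
$$\mathrm{Hom}_{x,y}(H,\bot^{\bullet+1}S)\to\mathrm{Hom}_{x,y}(H,S)$$
also has extra degeneracies, and is a weak homotopy equivalence.

The $m$-simplices of the necklace model of $\mathfrak cS(x,y)$ are
$$\coprod_{H_0\to\dots\to H_m}\mathrm{Hom}_{x,y}(H_m,S).$$
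So the augmentation is a weak homotopy equivalence for each fixed $m$. The diagonal lemma and the naturality of the necklace model give the second assertion.

For the third, let $W=\bot S$, and let $\Gamma\subset W$ be the graph formed by all the vertices and the spines of the attached simplices. The inclusion $\Gamma\to W$ is inner anodyne, and $\mathfrak c\Gamma$ is the discrete free category on $\Gamma$. Hence $\tau W$ is the free category on $\Gamma$, and $\mathfrak cW\to\tau W$ is a weak equivalence on mapping spaces. Apply this to each $\bot^{k+1}S=\bot(\bot^kS)$ and take diagonals. ∎

Call a map of simplicial sets **elementary** if it is a transfinite composite of pushouts of last-vertex inclusions $\Delta^{\{j\}}\to\Delta^j$. Coproducts of elementary maps are elementary.

**Lemma 4.3.** *Let $W=\bot S$ and $b\in W_0$, and put $W_{/b}=W\times_{N\tau W}N(\tau W/b)$. Then $\{\mathrm{id}_b\}\to W_{/b}$ is elementary.*

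*Proof.* We saw that $\tau W$ is free on the spine edges $e_{\sigma,i}\colon\sigma(i-1)\to\sigma(i)$, where $\sigma\in S_n$ and $1\le i\le n$. We write paths from left to right.

The vertices of $W_{/b}$ are the paths ending at $b$. Its nondegenerate simplices of positive dimension are the triples $(\sigma,E,\gamma')$, where $\sigma\in S_n$, the set $E\subseteq[n]$ has at least two elements, and $\gamma'$ is a path from $\sigma(\max E)$ to $b$.

Call such a simplex a **block** if it has the form $(\sigma,\{0,\dots,j\},\gamma)$ and $\gamma$ does not begin with $e_{\sigma,j+1}$. This last condition is vacuous when $j=n$. The $i$-th vertex of the block is the path $e_{\sigma,i+1}\cdots e_{\sigma,j}\gamma$. In particular, its last vertex is $\gamma$.

Blocks have two uniqueness properties.

* Every triple $(\sigma,E,\gamma')$ is a face of exactly one block, in exactly one way. Indeed, put $i=\max E$. The block must be the one obtained by writing $\gamma'=e_{\sigma,i+1}\cdots e_{\sigma,j}\gamma$ with $j\ge i$ maximal.
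* Every nonempty path is a non-last vertex of exactly one block, in exactly one position. Its first edge $e_{\sigma,i+1}$ determines $\sigma$ and $i$, and again $j$ must be maximal.

Let $W^{(\ell)}$ be the union of $\{\mathrm{id}_b\}$ and the blocks whose last vertex has length less than $\ell$. A path of length $\ell$ lies in $W^{(\ell)}$, since it is either empty or a non-last vertex of a block with shorter last vertex.

Consider the blocks whose last vertex has length $\ell$. By the two uniqueness properties, their faces other than the last vertex are nondegenerate, pairwise distinct, and outside $W^{(\ell)}$. So $W^{(\ell+1)}$ is obtained from $W^{(\ell)}$ by attaching these blocks at their last vertices. The union of all the $W^{(\ell)}$ is $W_{/b}$. ∎

This decomposition is not natural in $S$. The next lemma shows that naturality is not needed.

**Lemma 4.4.** *If $X\to Y$ is a map in $sV$ such that every $X^a\to Y^a$ is elementary, then it is final.*

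*Proof.* Let $y(a)\in V$ be the representable presheaf at $a$. Consider the usual bar resolution
$$\mathcal B_m(X)=\coprod_{a_0\to\dots\to a_m}y(a_0)\cdot X^{a_m}.$$
It is a simplicial object of $sV$, augmented to $X$.

Evaluated at $a\in A$ and in degree $n$, it is the nerve of the category of pairs $(a\to a',\,x\in X_n^{a'})$. The components of this category are indexed by $x\in X^a_n$ and have initial objects $(\mathrm{id}_a,x)$. Geometric realization is computed by the diagonal. So, by (R), the realization of $\mathcal B_\bullet(X)$ maps to $X$ by a levelwise weak equivalence. The same holds for $Y$.

By the hypothesis and Lemma 2.1, each $\mathcal B_m(X)\to\mathcal B_m(Y)$ is a trivial cofibration in $R(Y)_{\rm inj}$. This is a simplicial model structure on a presheaf category, with the monomorphisms as cofibrations. All simplicial objects in it are therefore Reedy cofibrant, and realization preserves degreewise weak equivalences between them [Hi, 18.6.6]. Hence $X\to Y$ is a right equivalence over $Y$. ∎

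### 4.3. The case $V=V_0$

Given $B$, define a simplicial object $B'$ and an internal category $C'$ by
$$(B')^a=\bot^{k(a)+1}(B^a),\qquad (C')^a=\tau\big((B')^a\big).$$
There are natural maps, all the identity on objects:
$$q\colon B'\to B,\qquad \pi\colon\mathfrak CB'\to C',\qquad p\colon B'\to NC'.$$

**Step 1: $q_!$, $(\mathfrak Cq)_!$ and $\pi_!$ are Quillen equivalences.** We have
$$B'_n=\big|a\mapsto(\bot^{\bullet+1}B^a)_n\big|,\qquad (N\mathfrak CB')_n=\Big|a\mapsto\coprod_{x_0,\dots,x_n\in B_0^a}\ \prod_{i=1}^n\mathfrak c'(B^a)(x_{i-1},x_i)\Big|.$$
Replacing $\mathfrak c'$ by $\mathfrak c$ or $\tau'$ in the second formula gives $(N\mathfrak CB)_n$ or $(NC')_n$, respectively. By Lemma 4.2 and (R), the maps $q$, $N\mathfrak Cq$ and $N\pi$ are levelwise weak equivalences. Since $V_0$ is right proper, Lemma 2.4 and Corollary 3.3 apply.

**Step 2: $L_p\colon R(B')_{\rm proj}\to\mathrm{PSh}(C')$ is a Quillen equivalence.** Let $\kappa\colon K\to B_0$, fix $a$, and put $W=(B')^a$. At $a$, the unit $K\cdot\Delta^0\to G_pFK$ is
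$$\coprod_{z\in K^a}\big(\{\mathrm{id}_{\kappa(z)}\}\to W_{/\kappa(z)}\big).$$
This is elementary by Lemma 4.3, so the unit is final by Lemma 4.4. Now apply Proposition 3.1.

**Step 3: comparison of $\pi_!\mathrm{St}_{B'}$ with $L_p$.** For a map of simplicial sets $Y\to W$, we have
$$\pi_0\mathrm{st}_W(Y)=\tau(W\sqcup_YY^\triangleright)(-,\infty).$$
This presheaf on $\tau W$ has one generator for each vertex of $Y$ and one relation for each edge. So a map from it to a presheaf $P$ is a family of elements of $P$, indexed by the vertices of $Y$ and compatible along edges. Such a family is exactly a map $Y\to W\times_{N\tau W}GP$ over $W$.

It follows that $\pi_0\mathrm{st}_{(B')^a}(X^a)=(L_pX)^a$. Sending a simplex to its component therefore defines a natural map
$$\theta\colon\pi_!\mathrm{St}_{B'}\longrightarrow L_p$$
between left Quillen functors on $R(B')_{\rm proj}$.

By (2) and (4), $\theta$ is an isomorphism at $K\cdot\Delta^0$. Both functors send the maps (1) to weak equivalences, so $\theta$ is a weak equivalence at every $K\cdot\Delta^n$. By Lemma 2.2, it is a weak equivalence at every projectively cofibrant object.

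**Conclusion.** Steps 2 and 3 show that $\pi_!\mathrm{St}_{B'}$ is a Quillen equivalence. By Step 1, so is $\mathrm{St}_{B'}$. This holds on the projective structure, and hence also on the injective one. Finally, (4) gives
$$\mathrm{St}_B\,q_!\cong(\mathfrak Cq)_!\,\mathrm{St}_{B'}.$$
By Step 1 and two-out-of-three, $\mathrm{St}_B$ is a Quillen equivalence.

### 4.4. General $V$

On each side of the adjunction, the model structures for $V$ and for $V_0$ have the same cofibrations. By Lemma 2.1, the identity of $sV/B$ is left Quillen from the $V_0$-version of $R(B)_{\rm inj}$ to the $V$-version. All objects are cofibrant, so it preserves all weak equivalences. The same then holds on $\mathrm{PSh}(\mathfrak CB)$, where weak equivalences are created by $G$.

Since $(\mathrm{Un}_BM)_0=UM$, the functor $\mathrm{Un}_B$ reflects weak equivalences between $V$-fibrant objects. It remains to check the derived unit at a $V$-fibrant $X\in R(B)_{\rm inj}$.

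Choose a $V_0$-fibrant replacement $\mathrm{St}_BX\to M$. The object $X$ is also $V_0$-fibrant. So, by §4.3, $X\to\mathrm{Un}_BM$ is a levelwise $V_0$-equivalence. It suffices to show that $M\to B_0$ is a $V$-fibration, for then this map is also the derived unit for $V$.

The map $X_0\to UM$ is a weak equivalence between cofibrant-fibrant objects of $V_0/B_0$. Choose a homotopy inverse over $B_0$, and factor it as
$$UM\to M'\to X_0,$$
a $V_0$-trivial cofibration followed by a trivial fibration. Since $UM\to B_0$ is a $V_0$-fibration, $UM$ is a retract of $M'$ over $B_0$. The composite $M'\to X_0\to B_0$ is a $V$-fibration, so $UM\to B_0$ is one too. This proves the Quillen equivalence.

### 4.5. Enrichment

Suppose $V$ is cartesian. Both categories are tensored over $V$ by taking products with objects $K\in V$. These tensors preserve colimits in each variable.

The functor $-\times K$ is left Quillen for the injective levelwise structure and preserves maps of the form (1). So it preserves right equivalences. For fixed $X$, the functor $X\times-$ sends weak equivalences to levelwise ones. Pushout-products of monomorphisms are monomorphisms, so two-out-of-three gives the pushout-product axiom for $R(B)_{\rm inj}$.

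For $\mathrm{PSh}(\mathfrak CB)$, the cofibration part of the axiom follows from $Fi\,\square\, j\cong F(i\,\square\, j)$. The acyclic part follows from the axiom for $R(N\mathfrak CB)_{\rm inj}$, since $G$ is left Quillen, preserves tensors and reflects weak equivalences.

Lastly, $\mathrm{St}_B(X\times K)\cong\mathrm{St}_B(X)\times K$, because at each $a$ both sides are the coproduct of $K^a$ copies of $(\mathrm{St}_BX)^a$. So the adjunction is $V$-enriched. This completes the proof of Theorem 2. ∎

## 5. Two examples

Let $V$ be Rezk's model category of complete Segal spaces, and regard posets as objects of $V$ through their discrete nerves. They are fibrant, and all maps between them are fibrations. Weak equivalences in $V$ induce bijections on connected components. Let $P=\{x<y<z\}$.

**Example 5.1: the usual projective structure need not exist, even when $t$ is a fibration.** Let $C_0=*\sqcup P$ and $C_1=C_0\sqcup\{x<z\}$. On the last summand, the source is $*$ and the target is the inclusion into $P$. There are no nontrivial composites.

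Pull back the trivial cofibration $\{x<y\}\cup\{y<z\}\to P$ along $t$. The result has three components in its source and two in its target, so it is not a weak equivalence. By Theorem 1(c), the usual projective structure does not exist. Parts (a) and (b) still apply.

**Example 5.2: the base cannot be replaced by its associated Segal object.** A contravariant diagram $(Z_E)$ on the nonempty subsets $E\subseteq[2]$ defines a simplicial object
$$[n]\mapsto\coprod_{\alpha\colon[n]\to[2]}Z_{\mathrm{im}\,\alpha}.$$
Take $Z_0=Z_1=Z_{01}=*$, $Z_2=P$ and $Z_{12}=\{x<y\}$. Complete the diagram in three ways, with all maps being inclusions or maps to a point:

| | $Z_{012}$ | $Z_{02}$ |
|---|---|---|
| $B$ | $\{y\}$ | $\{y<z\}$ |
| $\widetilde B$ | $\{x<y\}$ | $\{x<y\}\cup\{y<z\}$ |
| $\widehat B$ | $\{x<y\}$ | $P$ |

Both $B$ and $\widehat B$ are levelwise fibrant, and $\widehat B$ is a Segal object. The map $B\to\widetilde B$ is a pushout of
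$$(\{y\}\to\{x<y\})\,\square\,(\Lambda^2_1\to\Delta^2),$$
and $\widetilde B\to\widehat B$ is a levelwise weak equivalence. So $f\colon B\to\widehat B$ exhibits $\widehat B$ as the Segal object generated by $B$.

Define a right fibration $X\to B$ by the following diagram, in which subscripts again denote subsets of $[2]$:
$$X_2=\{x<z\},\quad X_{12}=\{x\},\quad X_{02}=\{z\},\quad X_{012}=\varnothing,\quad X_1=X_{01}=*,\quad X_0=\{u,v\}.$$
Here $\{u,v\}$ is discrete, $X_{01}$ maps to $u$, and $X_{02}$ maps to $v$.

Suppose $X\simeq f^*Y$ for a right fibration $Y\to\widehat B$. Then the diagrams of connected components of $X$ and $f^*Y$ are isomorphic. The right fibration condition shows that $Y_{02}\simeq Y_2$ is connected and that $Y_{012}\simeq Y_{12}$ is nonempty.

The map $Y_{012}\to Y_0$ factors through both $Y_{01}$ and $Y_{02}$, so the image of $Y_{02}$ meets the component $u$. It also meets the component $v$, through $(f^*Y)_{02}\subseteq Y_{02}$. This contradicts the connectedness of $Y_{02}$.

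So $f^*$ is not essentially surjective on homotopy categories. Theorem 2 nevertheless strictifies every right fibration over $B$, including $X$.
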